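\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tm}{T_{\mathrm{mix}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Diameter and mixing time of critical clusters]{A short proof of the diameter and mixing time estimates for critical percolation on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Nachmias proved that on a transitive graph with $n$ vertices satisfying the finite triangle condition, the largest percolation cluster has diameter of order $n^{1/3}$ and mixing time of order $n$ throughout the scaling window. We give a short proof. Both intrinsic metric exponents are obtained by comparison with a single subcritical parameter, and the mixing time is bounded from below with one test function. The only percolation results assumed are Russo's formula and the BK inequality.
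\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $G=(V,E)$ be a transitive graph with $n$ vertices and degree $d$, and fix a vertex $0$. Under $\prob_p$ the edges are open independently with probability $p$, and $G_p$ is the graph of open edges. Let $\C(x)$ be the component of $x$ in $G_p$ and let $\C_1$ be a largest component. Put
$$ \tau_p(x,y)=\prob_p(x\lr y)\, ,\qquad \chi(p)=\E_p|\C(0)|\, . $$
Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, we fix $\lambda>0$ and define $p_c$ by $\chi(p_c)=\lambda n^{1/3}$. Their {\em finite triangle condition}, with constant $1/4$, reads
\begin{equation}\label{triangle}
\sum_{w,z\in V}\tau_{p_c}(x,w)\tau_{p_c}(w,z)\tau_{p_c}(z,y)\le {\bf 1}_{\{x=y\}}+\frac14 \qquad\text{for all }x,y\in V\, ,
\end{equation}
and for $A\ge 0$ the {\em scaling window} consists of the $p$ with
\begin{equation}\label{window}
|p-p_c|\le Ad^{-1}n^{-1/3}\, .
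\end{equation}
The diameter of $\C_1$ is measured in its own graph metric. Its mixing time $\Tm(\C_1)$ is the first time at which the lazy simple random walk on $\C_1$, from every starting point, is within total variation distance $1/4$ of equilibrium. We give a new proof of the following theorem of Kozma and Nachmias \cite{KN2}.

\begin{theorem}\label{largest}
For all $\lambda>0$, $A<\infty$ and $\eps>0$ there are $M$ and $n_0$ with the following property. If $G$ is a transitive graph on $n\ge n_0$ vertices satisfying \eqref{triangle}, and $p$ satisfies \eqref{window}, then
\begin{enumerate}
\item $\prob_p\big(M^{-1}n^{1/3}\le \diam(\C_1)\le Mn^{1/3}\big)\ge 1-\eps$,
\item $\prob_p\big(M^{-1}n\le \Tm(\C_1)\le Mn\big)\ge 1-\eps$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The statement in \cite{KN2} has an unspecified constant $a_0\le 1/4$ in place of $1/4$ in \eqref{triangle}. It leaves the condition $n\ge n_0$ implicit, but some such condition is needed: on a fixed graph all edges are closed with positive probability, and then $\diam(\C_1)=0$. Nothing else is lost, since for $n<n_0$ both estimates hold, with a larger $M$, as soon as one edge is open. For graphs satisfying \eqref{triangle}, such as high-dimensional tori and the hypercube, see \cite{BCHSS2}.

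\subsection{Discussion.}
The proof in \cite{KN2} combines the scaling window estimates of \cite{BCHSS1}, the diameter and mixing time criterion of Nachmias and Peres \cite{NP}, and Theorem \ref{exp} below. The first part of Theorem \ref{exp} is proved there by a reverse BK inequality, an over-counting argument and sprinkling. The second is deduced from the tail of the cluster volume by a nonlinear induction from \cite{KN1}.

We use none of these results. The triangle condition enters through the classical bound $\chi(q)\le C/(d(p_c-q))$, and the argument then has three steps.
\begin{enumerate}
\item To study intrinsic distance $r\le n^{1/3}$, lower $p$ by a factor $1-O(1/r)$ to a value $q$ with $\chi(q)\le r/8$. At $q$, doubling $r$ divides the one-arm probability by at least $8$. Returning to $p$ costs a factor $2$ and an error $O(1/r)$. This is a linear recursion, and it works equally well on both sides of $p_c$.
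\item Two distant vertices of one cluster have separate arms. This gives $\chi(p)\le Cn^{1/3}$ in the whole window, which takes care of $r>n^{1/3}$.
\item Two typical vertices of $\C_1$ are at distance of order $n^{1/3}$, and only $O(n^{1/3})$ edges lie on simple paths between them. A test function which varies only along these edges shows that mixing takes time of order at least $n$.
\end{enumerate}

\subsection{The intrinsic metric critical exponents.}
Let $\rho$ be the graph distance in the open subgraph, and set
\begin{gather*}
B(x,r)=\{y:\rho(x,y)\le r\}\, ,\qquad \partial B(x,r)=\{y:\rho(x,y)=r\}\, ,\\
H(x,r)=\{\partial B(x,r)\ne\emptyset\}\, .
\end{gather*}
Opening an edge may destroy the event $H(x,r)$. As in \cite{KN1,KN2}, we therefore work with
$$ \Gamma_p(r)=\max_{G'\subset G,\ x\in G'}\prob_p\big(H(x,r)\text{ occurs for percolation on }G'\big)\, . $$
This is nonincreasing in $r$. It is also nondecreasing in $p$, because for $q<p$, percolation on $G'$ at $q$ is percolation at $p$ on the random subgraph $G'_{q/p}$. The other main result of \cite{KN2} is the following.

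\begin{theorem}\label{exp}
For all $\lambda>0$ and $A<\infty$ there is $C=C(\lambda,A)$ such that, under \eqref{triangle} and \eqref{window}, for every integer $r\ge1$,
\begin{enumerate}
\item \qquad $\E_p|B(0,r)|\le Cr$,
\item \qquad $\Gamma_p(r)\le C/r$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{exp} in Section \ref{sec:exp}. A reader who accepts the two theorems that \cite{KN2} quotes from \cite{BCHSS1} and \cite{NP} may stop there. Section \ref{sec:largest} derives Theorem \ref{largest} without them.

\subsection{Related work.}
Heydenreich and van der Hofstad \cite{HH} obtained Theorem \ref{exp} for $p\le p_c$. On infinite graphs, Sapozhnikov \cite{S} deduced part (1) from the susceptibility bound by a thinning argument, which we use unchanged. Hutchcroft \cite{H} deduced the volume tail from the same bound by the entropy method of Dewan and Muirhead \cite{DM}, and Lemma \ref{entropy} is a form of their inequality. The shortest earlier route to Theorem \ref{largest} that we know combines these two improvements with the induction of \cite{KN1}. It still calls on \cite{BCHSS1} for the estimates in the window, proved there through differential inequalities for the magnetization, and on \cite{NP} for the mixing time.

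The closest precedent for our recursion is the argument of van Engelenburg, Garban, Panis and Severo \cite{EGPS} for the {\em extrinsic} one-arm exponent on $\mathbb{Z}^d$. Their contraction comes from a sharp estimate on a correlation length. Our observation is that in the intrinsic metric the susceptibility alone supplies it. The volume tail is then unnecessary, and the upper bound on $\chi$ in the window becomes a consequence of the proof instead of an input.

Lemma \ref{suscept} is due to Aizenman and Newman \cite{AN}, and to \cite{BCHSS1} for finite graphs. We include its proof. The conditioning in Lemma \ref{restart} comes from \cite{NP,KN1}, and part (c) of that lemma is the thin level argument of \cite[Proposition 5.5]{NP}. Splitting connections by intrinsic length inside the window, as in part (b), also appears in \cite{HMS}. Counting the vertices in large clusters, as in Lemma \ref{volume}, is the method of \cite{BCHSS1,NP}. Lemma \ref{test} is inspired by the ``lanes'' of \cite{NP}, and replaces the resistance and hitting time estimates used with them.

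\section{{\bf Proofs}}

Throughout we assume \eqref{triangle} and \eqref{window}, and write $\ell=n^{1/3}$. Unless stated otherwise, $c,C>0$ depend only on $\lambda$ and $A$ and may change from line to line. Sums over $(u,v)$ run over the $nd$ directed edges of $G$. See \cite{G} for Russo's formula and the BK inequality. If $x,y,z$ are connected, some vertex $w$ is joined to them by edge-disjoint open paths, so BK gives the tree-graph inequality of \cite{AN},
\begin{equation}\label{tree}
\prob_q(x\lr y,\ x\lr z)\le\sum_w\tau_q(x,w)\tau_q(w,y)\tau_q(w,z)\, .
\end{equation}

\subsection{The exponents.}\label{sec:exp}
We state three lemmas, deduce Theorem \ref{exp}, and then prove the lemmas.

\begin{lemma}\label{suscept}
For $q\le p_c$ we have $\frac34 d\le \chi'(q)/\chi(q)^2\le d/(1-q)$.
\end{lemma}

\begin{lemma}\label{restart}
For every $q\in[0,1]$, all integers $r,s\ge1$ and every $m>0$,
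\begin{enumerate}
\item[(a)] $\Gamma_q(r+s)\le \chi(q)\Gamma_q(s)/r$,
\item[(b)] $\chi(q)\le \E_q|B(0,2s)|+n\Gamma_q(s)^2$,
\item[(c)] $\prob_q\big(H(0,3s),\ |B(0,2s)|\le m\big)\le m\Gamma_q(s)^2/s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{entropy}
For $0<q<p<1$ and every integer $r\ge1$,
$$ \Gamma_p(r)\le 2\Gamma_q(r)+2d\chi(q)\frac{(p-q)^2}{p(1-p)}\, . $$
\end{lemma}

\noindent Part (c) of Lemma \ref{restart} is needed only in Section \ref{sec:largest}.

\medskip
\noindent{\bf Proof of Theorem \ref{exp}.}
We may assume that $n$ is large, since $|B(0,r)|\le n$ and $\Gamma_p(r)=0$ for $r\ge n$. Condition \eqref{triangle} for adjacent $x,y$ gives $p_c\le 1/4$. Integrating Lemma \ref{suscept} therefore yields
\begin{equation}\label{integrated}
\frac34 d(p_c-q)\le\frac1{\chi(q)}-\frac1{\lambda\ell}\le\frac43 d(p_c-q)\qquad\text{for }q\le p_c\, .
\end{equation}
Taking $q=0$ shows that $\frac34(1-\frac1{\lambda\ell})\le dp_c\le\frac43$. Hence, for large $n$, every $p$ in the window satisfies
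\begin{equation}\label{basic}
p\le 1/2\, ,\qquad 1/2\le dp\le 2\, ,\qquad \chi(p)\ge c\ell\, ,
\end{equation}
where the last bound follows from \eqref{integrated} and the monotonicity of $\chi$.

\smallskip
\noindent{\em Proof for $r\le\ell$.} Put $K=\lceil 2A\rceil+22$ and assume $\ell\ge 2K$. Given $2K\le r\le\ell$, let $q=(1-K/r)p$. Then $d(p_c-q)\ge K/(2r)-A/\ell\ge 11/r$, so by \eqref{integrated},
\begin{equation}\label{choice}
\chi(q)\le r/8\, .
\end{equation}

Obtain $G_q$ from $G_p$ by keeping each open edge with probability $q/p$. A path of length at most $r$ survives with probability at least $(1-K/r)^r\ge4^{-K}$. Thus $\E_p|B(0,r)|\le 4^K\chi(q)\le 4^Kr$. This proves part (1) for $r\le\ell$, the radii below $2K$ being covered by monotonicity.

By Lemma \ref{restart}(a) and \eqref{choice} we have $\Gamma_q(2r)\le\Gamma_q(r)/8\le\Gamma_p(r)/8$. Inserting this in Lemma \ref{entropy}, and using \eqref{basic} and \eqref{choice} for the error term, we get
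\begin{equation}\label{recursion}
\Gamma_p(2r)\le\frac14\,\Gamma_p(r)+\frac{K^2}{r}\qquad\text{for }2K\le r\le\ell\, .
\end{equation}
The bound $\Gamma_p(r)\le4K^2/r$ is trivial for $r<4K$, and \eqref{recursion} carries it from $r$ to $2r$. So it holds for all powers of two up to $\ell$, and part (2) follows for $r\le\ell$ by monotonicity.

\smallskip
\noindent{\em Proof for $r>\ell$.} Let $s=\lfloor\ell/2\rfloor$. By Lemma \ref{restart}(b) and the previous case,
\begin{equation}\label{chiupper}
\chi(p)\le C\ell+Cn/\ell^2\le C\ell\, .
\end{equation}
Hence $\E_p|B(0,r)|\le\chi(p)\le Cr$, and Lemma \ref{restart}(a) gives $\Gamma_p(r)\le\chi(p)\Gamma_p(s)/(r-s)\le C/r$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{suscept}.}
We omit $q$ from the notation. An edge is closed and pivotal for $\{x\lr y\}$ exactly when one of its orientations $(u,v)$ has $x\in\C(u)$, $y\in\C(v)$ and $u\nlr v$. Summing Russo's formula over $x$ and $y$ gives
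$$ (1-q)\,n\chi'=\sum_{(u,v)}W(u,v)\, ,\qquad W(u,v)=\E\big[\,|\C(u)|\,|\C(v)|\,;\ u\nlr v\big]\, . $$
Let $\chi_S$ be the expected number of vertices joined to $v$ by an open path avoiding the vertex set $S$, so that $\chi_S=0$ if $v\in S$. Conditioning on $\C(u)$ shows that $W(u,v)=\E[\,|\C(u)|\,\chi_{\C(u)}]$. Since $\chi_S\le\chi$, the upper bound follows.

If $v\lr y$ but no open path from $v$ to $y$ avoids $S$, then $\{v\lr z\}\circ\{z\lr y\}$ occurs for some $z\in S$. By BK, $\chi_S\ge\chi-\chi\sum_{z\in S}\tau(z,v)$. Using \eqref{tree} and then \eqref{triangle}, we obtain
\begin{align*}
W(u,v)&\ge\chi^2-\chi\sum_z\E\big[\,|\C(u)|\,;\ u\lr z\big]\,\tau(z,v)\\
&\ge\chi^2-\chi^2\sum_{w,z}\tau(u,w)\tau(w,z)\tau(z,v)\ge\frac34\chi^2\, ,
\end{align*}
which gives the lower bound. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{restart}.}
Consider percolation on a subgraph $G'$ and fix $x\in G'$. For $j\ge1$ let $\F_j$ be generated by $B(x,0),\dots,B(x,j)$. These sets are found by examining only the edges that touch $B(x,j-1)$. So, given $\F_j$, the configuration on $G'\setminus B(x,j-1)$ is still a percolation. An open geodesic that avoids $B(x,j-1)$ is also a geodesic in that configuration. Therefore, for every vertex $y$,
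\begin{equation}\label{fresh}
\prob_q\big(\text{an open geodesic of length $s$ from $y$ avoids }B(x,j-1)\ \big|\ \F_j\big)\le\Gamma_q(s)\, .
\end{equation}
On $H(x,j+s)$ such a geodesic starts from some $y\in\partial B(x,j)$, whence
\begin{equation}\label{level}
\prob_q\big(H(x,j+s)\mid\F_j\big)\le|\partial B(x,j)|\,\Gamma_q(s)\, .
\end{equation}

(a) For $1\le j\le r$, the event $H(x,r+s)$ implies $H(x,j+s)$. Take expectations in \eqref{level}, average over these $j$, and use $\sum_j\E_q|\partial B(x,j)|\le\chi(q)$.

(b) Take $G'=G$ and $x=0$. If $2s<\rho(0,y)<\infty$, then $H(0,s)\in\F_s$ occurs, and the last $s$ edges of a geodesic from $0$ to $y$ avoid $B(0,s-1)$. By \eqref{fresh} this has probability at most $\Gamma_q(s)^2$. Now sum over $y$.

(c) Let $J$ be the first $j>s$ with $|\partial B(0,j)|\le m/s$. The event in (c) implies $J\le 2s$, and hence implies both $H(0,s)$ and $H(0,J+s)$. Apply \eqref{level} on $\{J=j\}\cap H(0,s)\in\F_j$ and sum over $j$. \qed

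\medskip
\noindent{\bf Proof of Lemma \ref{entropy}.}
Fix $G'$ and $x\in G'$. The event $\A=H(x,r)$ is determined by the cluster of $x$, viewed as a graph. Let $a$ and $b$ count the open and the closed edges of $G'$ that touch this cluster. A given cluster has probability $p^a(1-p)^b$, so the density of its law at $p$ with respect to its law at $q$ is
$$ L=\Big(\frac pq\Big)^a\Big(\frac{1-p}{1-q}\Big)^b\, . $$
Whether an edge touches the cluster does not depend on the state of that edge. Thus
\begin{equation}\label{edges}
\E_q a=qT\quad\text{and}\quad\E_q b=(1-q)T\, ,\quad\text{where }T=\E_q(a+b)\le d\chi(q)\, .
\end{equation}
Using $\log t\le t-1$, we find
$$ \E_q[-\log L]=T\Big(q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\Big)\le d\chi(q)\frac{(p-q)^2}{p(1-p)}\, . $$
Finally, $2\log L\le L$ and $\log L\le L-1$, so that
$$ L\,{\bf 1}_\A\le 2\cdot{\bf 1}_\A+2(L-1-\log L)\, . $$
Since $\E_qL=1$, taking expectations gives $\prob_p(\A)\le2\prob_q(\A)+2\E_q[-\log L]$. Maximize over $G'$ and $x$. \qed

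\subsection{The diameter and the mixing time.}\label{sec:largest}
We use two standard facts about the lazy walk on a finite connected graph $\C$ with edge set $\EE$ and stationary law $\pi(u)=\deg(u)/(2|\EE|)$. For every nonconstant function $f$ on the vertices,
\begin{equation}\label{standard}
\bigg(\frac{4|\EE|\,\Var_\pi f}{\sum_{\{u,v\}\in\EE}(f(u)-f(v))^2}-1\bigg)\log2\ \le\ \Tm(\C)\ \le\ 8|\EE|\,\diam(\C)\, .
\end{equation}
The lower bound is the variational formula for the spectral gap together with the relaxation time bound \cite[Theorem 12.5 and Chapter 13]{LP}. The upper bound comes from the commute time identity \cite[Corollary 4.2]{NP}.

Let $N(x,y)$ be the number of directed edges traversed by at least one simple open path from $x$ to $y$. By BK,
\begin{equation}\label{backbone}
\sum_y\E_pN(0,y)\le\sum_y\sum_{(u,v)}\tau_p(0,u)\,p\,\tau_p(v,y)=dp\,\chi(p)^2\, .
\end{equation}

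\begin{lemma}\label{test}
Let $\C$ be a cluster with edge set $\EE$, and let $h\ge1$. If $x,y\in\C$ satisfy $\rho(x,y)\ge5h$, and both $B(x,2h)$ and $B(y,2h)$ have at least $m$ vertices, then
$$ \Tm(\C)\ge\Big(\frac{h^2m^2}{|\EE|\,N(x,y)}-1\Big)\log2\, . $$
\end{lemma}

\begin{lemma}\label{volume}
For every $\eps>0$ there is $\beta=\beta(\eps,\lambda,A)>0$ such that $\prob_p(|\C_1|\ge\beta\ell^2)\ge1-\eps$ for all large $n$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{largest}.}
By Lemma \ref{volume}, choose $\beta$ so that $\GG=\{|\C_1|\ge\beta\ell^2\}$ has probability at least $1-\eps/2$. In this proof $C$ may also depend on $\beta$. Given $G_p$, let $X$ and $Y$ be independent uniform vertices of $\C_1$. On $\GG$, no vertex is chosen with probability more than $1/(\beta\ell^2)$. Since $n=\ell^3$, any nonnegative automorphism-invariant function $F$ of the configuration and of one or two vertices satisfies, respectively,
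$$ \E[F(X);\GG]\le C\ell\,\E F(0)\, ,\qquad \E[F(X,Y);\GG]\le C\ell^{-1}\sum_y\E F(0,y)\, . $$
Let $0<\delta<1$, assume $\delta\ell\ge1$, and put $R=\lceil\ell/\delta\rceil$, $h=\lceil\delta\ell\rceil$ and $m=\delta^4\ell^2$. Write $\EE$ for the edge set of $\C_1$. Markov's inequality, together with \eqref{edges}, \eqref{backbone} and Lemma \ref{restart}(c), gives
\begin{align*}
\prob\big(\GG,\ H(X,R)\big)&\le C\ell\,\Gamma_p(R)\, ,\\
\prob\big(\GG,\ \rho(X,Y)<5h\big)&\le C\ell^{-1}\,\E_p|B(0,5h)|\, ,\\
\prob\big(\GG,\ |\EE|>\ell^2/\delta\big)&\le C\delta\ell^{-1}\,dp\,\chi(p)\, ,\\
\prob\big(\GG,\ N(X,Y)>\ell/\delta\big)&\le C\delta\ell^{-2}\,dp\,\chi(p)^2\, ,\\
\prob\big(\GG,\ H(X,3h),\ |B(X,2h)|\le m\big)&\le C\ell\,m\,\Gamma_p(h)^2/h\, ,
\end{align*}
and the last line also holds with $Y$ in place of $X$. By Theorem \ref{exp}, \eqref{basic} and \eqref{chiupper}, each right hand side is at most $C\delta$. Fix $\delta$ so small that, with probability at least $1-\eps$, the event $\GG$ occurs and none of these six events does.

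In that case $5h\le\rho(X,Y)\le\diam(\C_1)\le2R$, so
$$ 5\delta\ell\le\diam(\C_1)\le4\ell/\delta\, . $$
Moreover $H(X,3h)$ and $H(Y,3h)$ occur, so both $B(X,2h)$ and $B(Y,2h)$ have more than $m$ vertices. Lemma \ref{test} and the upper bound in \eqref{standard} now give
$$ (\delta^{12}n-1)\log2\le\Tm(\C_1)\le32n/\delta^2\, . $$
For large $n$ this proves the theorem. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{test}.}
For $z\in\C$ let $f(z)$ record how far from $x$ one can stay while travelling from $z$ to $y$:
$$ f(z)=\max_{\gamma}\ \min_{w\in\gamma}\rho(x,w)\, , $$
where $\gamma$ runs over the open paths from $z$ to $y$, endpoints included. Since $f(z)\le\rho(x,z)$, we have $f\le2h$ on $B(x,2h)$. Taking $\gamma$ to be a geodesic shows that $f\ge3h$ on $B(y,2h)$. Each ball has $\pi$-measure at least $m/(2|\EE|)$, so
$$ \Var_\pi f=\frac12\sum_{z,z'}\pi(z)\pi(z')\big(f(z)-f(z')\big)^2\ge\frac{h^2m^2}{4|\EE|^2}\, . $$
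Suppose that $\{u,v\}\in\EE$ and $f(u)<f(v)$. Stepping first from $u$ to $v$ shows that $f(u)\ge\min\{\rho(x,u),f(v)\}$. Hence
$$ f(u)=\rho(x,u)<f(v)\le\rho(x,v)\le\rho(x,u)+1\, . $$
So $f(v)-f(u)=1$, and some simple open path from $v$ to $y$ stays at distance more than $\rho(x,u)$ from $x$. Preceded by a geodesic from $x$ to $u$ and the edge $(u,v)$, it forms a simple path from $x$ to $y$. It follows that $\sum_{\{u,v\}\in\EE}(f(u)-f(v))^2\le N(x,y)$, and \eqref{standard} completes the proof. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{volume}.}
Let $\delta>0$ be small. By \eqref{basic}, for large $n$ there is $q\le p$ with $\chi(q)=\delta\ell$; write $\chi=\chi(q)$. Let $C_0$ be the constant of Theorem \ref{exp}, whose bounds hold at $q$ by monotonicity, and put $r=\lfloor\chi/(4C_0)\rfloor$. Off $H(0,r)$ we have $\C(0)=B(0,r)$, so
$$ \E_q\big[\,|\C(0)|\,;\ |\C(0)|<r^2\big]\le\E_q|B(0,r)|+r^2\Gamma_q(r)\le2C_0r\le\chi/2\, . $$
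Also $\E_q|\C(0)|^2\le\chi^3$ by \eqref{tree}. The Cauchy--Schwarz inequality therefore gives
$$ \theta:=\prob_q\big(|\C(0)|\ge r^2\big)\ge\frac{(\chi/2)^2}{\chi^3}=\frac1{4\chi}\, . $$
Let $Z$ count the vertices whose cluster has size at least $r^2$. By BK, two given vertices lie in distinct such clusters with probability at most $\theta^2$. Hence $\Var_q Z\le\sum_{x,y}\tau_q(x,y)=n\chi$, and by Chebyshev's inequality,
$$ \prob_p\big(|\C_1|<r^2\big)\le\prob_q(Z=0)\le\frac{n\chi}{(n\theta)^2}\le\frac{16\chi^3}{n}=16\delta^3\, . $$
Choose $\delta$ with $16\delta^3\le\eps$ and take $\beta=(\delta/(8C_0))^2$. \qed

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, {\em J. Statist. Phys.} {\bf 36} (1984), 107--143.

\bibitem{BCHSS1} C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade and J. Spencer, Random subgraphs of finite graphs: I. The scaling window under the triangle condition, {\em Random Structures Algorithms} {\bf 27} (2005), 137--184.

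\bibitem{BCHSS2} C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade and J. Spencer, Random subgraphs of finite graphs: II. The lace expansion and the triangle condition, {\em Ann. Probab.} {\bf 33} (2005), 1886--1944.

\bibitem{DM} V. Dewan and S. Muirhead, Upper bounds on the one-arm exponent for dependent percolation models, arXiv:2102.12123.

\bibitem{EGPS} D. van Engelenburg, C. Garban, R. Panis and F. Severo, One-arm exponents of high-dimensional percolation revisited, arXiv:2510.21595.

\bibitem{G} G. Grimmett, {\em Percolation}, second edition, Springer, 1999.

\bibitem{HH} M. Heydenreich and R. van der Hofstad, Random graph asymptotics on high-dimensional tori II: volume, diameter and mixing time, {\em Probab. Theory Related Fields} {\bf 149} (2011), 397--415.

\bibitem{H} T. Hutchcroft, On the derivation of mean-field percolation critical exponents from the triangle condition, arXiv:2106.06400.

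\bibitem{HMS} T. Hutchcroft, E. Michta and G. Slade, High-dimensional near-critical percolation and the torus plateau, arXiv:2107.12971.

\bibitem{KN1} G. Kozma and A. Nachmias, The Alexander--Orbach conjecture holds in high dimensions, {\em Invent. Math.} {\bf 178} (2009), 635--654.

\bibitem{KN2} G. Kozma and A. Nachmias, A note about critical percolation on finite graphs, arXiv:0909.4351.

\bibitem{LP} D. A. Levin and Y. Peres, {\em Markov Chains and Mixing Times}, second edition, with contributions by E. L. Wilmer, American Mathematical Society, 2017.

\bibitem{NP} A. Nachmias and Y. Peres, Critical random graphs: diameter and mixing time, {\em Ann. Probab.} {\bf 36} (2008), 1267--1286.

\bibitem{S} A. Sapozhnikov, Upper bound on the expected size of the intrinsic ball, {\em Electron. Commun. Probab.} {\bf 15} (2010), 297--298.

\end{thebibliography}

\end{document}
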